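\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\M{\mathrm{M}}
\newcommand\XX{\mathbf{X}}
\newcommand\ZZ{\mathcal{Z}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Short proofs of density finite sums and unique ergodicity]
{Short proofs of the density finite sums theorem in abelian groups and of
unique ergodicity for systems of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ackelsberg, Jamneshan, and Shalom recently showed that minimal finite order
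actions of countable abelian groups are uniquely ergodic. From this they
deduced the density finite sums theorem in all countable abelian groups in
which it can hold. We give short proofs of both results, neither of which
depends on the other. The proofs use no Host--Kra factors, nilmanifolds, or
nilspaces. They rest on the fact that a multiple correlation sequence has the
same mean along every F{\o}lner sequence, for which we include a one-page
proof. Beyond textbook material, we quote only Szemer\'edi's theorem.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Hindman \cite{hindman}, one cell of any finite partition of
the natural numbers contains all sums of distinct elements of some infinite
set. Kra, Moreira, Richter, and Robertson \cite{kmrr} found the counterpart
for sets of positive upper Banach density: the conclusion survives if one
allows a shift and bounds the number of summands.

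The question makes sense in any countable abelian group $\Gamma$. The upper
Banach density $d^*(A)$ of $A\subseteq\Gamma$ is the supremum of
$\limsup_N|A\cap\Phi_N|/|\Phi_N|$ over F{\o}lner sequences $(\Phi_N)$. Our
purpose is to give a short proof of the following theorem of Ackelsberg,
Jamneshan, and Shalom.

\begin{maintheorem}[{\cite[Theorem 1]{ajs}}]\label{thm:A}
For a countably infinite abelian group $\Gamma$ and an integer $k\geq1$, the
two conditions below are equivalent.
\begin{itemize}
\item[(i)] Whenever $A\subseteq\Gamma$ and $d^*(A)>0$, there are $t\in\Gamma$
and an infinite $B\subseteq\Gamma$ with $t+\sum_{b\in F}b\in A$ for all
$F\subseteq B$ such that $1\leq|F|\leq k$.
\item[(ii)] The subgroup $m\Gamma$ has finite index in $\Gamma$ for
$1\leq m\leq k$.
\end{itemize}
\end{maintheorem}

\subsection*{Overview of previous work}
Moreira, Richter, and Robertson \cite{mrr} proved that a set of integers of
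positive density contains a sum of two infinite sets, and Host \cite{host}
recast their proof in ergodic terms. The integer case of Theorem~\ref{thm:A}
is due to Kra, Moreira, Richter, and Robertson, in \cite{kmrr2} for $k=2$ and
in \cite{kmrr} for all $k$. The latter proof uses the Host--Kra structure
theorem and equidistribution on nilmanifolds. For general groups,
(i)$\Rightarrow$(ii) is due to Ackelsberg \cite{ack}. The implication
(ii)$\Rightarrow$(i) was obtained by Charamaras and Mountakis \cite{cm} for
$k=2$, by Ackelsberg and Jamneshan \cite{aj} for $k=3$, and in \cite{ajs} in
general.

For the weaker pattern $B_1+\dots+B_k$, which we do not treat separately,
there are proofs that need only Kronecker factors: see \cite{kmrr-short} for
$k=2$ and Li and Su \cite{ls} for all $k$. A model-theoretic approach to
infinite sumsets appears in \cite{mpp}. We know of no earlier proof of
Theorem~\ref{thm:A} for $k\geq3$ that avoids higher order structure theory,
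even in the integers.

\subsection*{Discussion of main results}
In \cite{ajs}, Theorem~\ref{thm:A} is derived from the nilspace models of
Host--Kra factors \cite{cs} together with the main dynamical result of that
paper, which we also reprove.

\begin{maintheorem}[{\cite[Theorem 4]{ajs}}]\label{thm:B}
A minimal action of order $k\geq1$ of a countable abelian group has exactly
one invariant probability measure.
\end{maintheorem}

The original proof of Theorem~\ref{thm:B} starts from a structure theorem of
Candela, Gonz\'alez-S\'anchez, and Szegedy. It embeds the resulting systems in
homogeneous spaces of nilpotent Polish groups, and then runs an induction
through a Wiener--Wintner theorem.

We replace all this structure theory by one fact: a correlation sequence
$\gamma\mapsto\int\prod_i f_i\circ T_i^\gamma\,d\mu$ of commuting actions has
a mean that does not depend on the F{\o}lner sequence. In a system of order
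$k$, the Stone--Weierstrass theorem shows that every sequence
$\gamma\mapsto f(T^\gamma x)$ is a uniform limit of sums of correlation
sequences. Theorem~\ref{thm:B} follows at once.

For Theorem~\ref{thm:A} we keep from \cite{kmrr} the goal of constructing a
\emph{progressive measure} at the point $a$ that encodes $A$. At a typical
point $x$, a conditional measure $\sigma_x$ of the Furstenberg joining will
do. The difficulty is that $a$ need not be typical, and this is the reason for
the continuous structured factors in \cite{kmrr,ajs}. We instead regard
$\sigma_x$ as a point of a topological system $Y$ whose elements are measures.
Orbits in $Y$ are described by correlation sequences, so two proximal points
of $Y$ stay close outside a set of times of density zero. An idempotent
ultrafilter then yields $\tau\in Y$ such that the orbit closure of $(a,\tau)$
contains $(x,\sigma_x)$. This is Proposition~\ref{prop:transfer}, the main new
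step. The measure $\tau$ inherits what we need from $\sigma_x$ by continuity.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and lists the results we quote.
Section~\ref{sec:corr} treats correlation sequences, and
Section~\ref{sec:ue} proves Theorem~\ref{thm:B}.
Sections~\ref{sec:reform} and~\ref{sec:proof} prove Theorem~\ref{thm:A}
without using Section~\ref{sec:ue}.

\section{Preliminaries}\label{sec:prelim}

Let $\Gamma$ be a countable abelian group. A \emph{system} $(X,T)$ is an
action of $\Gamma$ by homeomorphisms of a compact metrizable space. We also
write $T$ for the diagonal action on a product, and for the action on measures
given by $(T^t\sigma)(U)=\sigma(T^{-t}U)$. Measures are Borel probability
measures, functions are real-valued, and $\E_{\gamma\in F}$ is the average
over a finite set $F$. Points $x,y$ are \emph{proximal} if the orbit closure
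of $(x,y)$ meets the diagonal. A system is \emph{distal} if no two distinct
points are proximal.

\subsection{Quoted results}
Besides the mean ergodic theorem and disintegration of measures, we use three
facts.
\begin{itemize}
\item[(F1)] (Szemer\'edi's theorem.) If $(X,S)$ is a system with invariant
measure $\sigma$ and $\sigma(U)>0$, then for every $L\geq1$ and every
F{\o}lner sequence,
\[
\lim_{N\to\infty}\E_{n\in\Phi_N}\,
\sigma\big(U\cap S^{-n}U\cap\dots\cap S^{-Ln}U\big)>0 .
\]
This is \cite[Theorem B]{austin16} with $L+1$ actions all equal to $S$.
\item[(F2)] The semigroup $\beta\Gamma$ of ultrafilters acts on every system
by $px=\lim_{t\to p}T^tx$, with $(p+q)x=p(qx)$. Every right ideal
$q+\beta\Gamma$ contains an idempotent \cite[Theorem 2.7 and Chapter 19]{hs}.
The action is coordinatewise on products, and $\{px:p\in\beta\Gamma\}$ is the
orbit closure of $x$.
\item[(F3)] Orbit closures in a distal system are minimal
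\cite[Chapter 5]{auslander}.
\end{itemize}

\subsection{Almost convergent sequences}
A bounded function $c\colon\Gamma\to\R$ is \emph{almost convergent} if its
averages converge along every F{\o}lner sequence. Interlacing two F{\o}lner
sequences shows that the limit is always the same. We denote it by $\M(c)$ or
$\M_\gamma c(\gamma)$. Almost convergence is preserved by linear combinations
and uniform limits. If $(\Phi_N)$ is a F{\o}lner sequence then so is
$(\Phi_N+t_N)$ for any choice of $t_N$, and hence
\begin{equation}\label{eq:uniform}
\lim_{N\to\infty}\ \sup_{t\in\Gamma}
\big|\E_{\gamma\in\Phi_N}c(t+\gamma)-\M(c)\big|=0 .
\end{equation}

\begin{lemma}\label{lem:means}\leavevmode
\begin{itemize}
\item[(i)] Let $c\geq0$ be almost convergent. If there is a sequence $(t_i)$
with $c(t_i+\gamma)\to0$ for every $\gamma$, then $d^*(\{c\geq\eps\})=0$ for
every $\eps>0$.
\item[(ii)] If $c$ is almost convergent on $\Gamma^2$ and every $c(b,\cdot)$
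is almost convergent on $\Gamma$, then $\M_b\M_n c(b,n)$ exists and equals
$\M(c)$.
\item[(iii)] Let $L\Gamma$ have finite index, with a set $R$ of coset
representatives. If $n\mapsto c(r+Ln)$ is almost convergent for each $r\in R$,
then $c$ is almost convergent and $\M(c)=\E_{r\in R}\M_n c(r+Ln)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(\Phi_N)$ be any F{\o}lner sequence in $\Gamma$.

(i) Put $t=t_i$ in \eqref{eq:uniform}, and let first $i$ and then $N$ tend to
infinity. This gives $\M(c)=0$, which implies the claim.

(ii) Choose $N'\geq N$ so that $\E_{n\in\Phi_{N'}}c(b,n)$ is within $1/N$ of
$\M_nc(b,n)$ for all $b\in\Phi_N$. Now average $c$ along the F{\o}lner
sequence $\Phi_N\times\Phi_{N'}$.

(iii) By \eqref{eq:uniform}, $\E_{n\in\Phi_N}c(t+Ln)$ converges uniformly in
$t$, and the limit depends only on the coset of $t$. So for large $N$ the
function $t\mapsto\E_{r\in R}\E_{n\in\Phi_N}c(t+r+Ln)$ is uniformly close to
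the asserted mean. It is a finite average of translates of $c$, so its
F{\o}lner averages differ from those of $c$ by $o(1)$.
\end{proof}

\subsection{Essentially recurrent points}
Following \cite{bd}, a point $z$ of a system is \emph{essentially recurrent}
if $d^*(\{t:T^tz\in O\})>0$ for every neighborhood $O$ of $z$.

\begin{lemma}\label{lem:recurrent}
For any invariant measure, almost every point is essentially recurrent.
\end{lemma}

\begin{proof}
Let $O$ belong to a countable base. The averages
$\E_{t\in\Phi_N}1_O\circ T^t$ converge in $L^2$, hence almost everywhere along
a subsequence, to the conditional expectation of $1_O$ on the invariant sets.
This function is positive almost everywhere on $O$.
\end{proof}

\subsection{Systems of order $k$}
Let $(X,T)$ be minimal. Let $Q\subseteq X^{\{0,1\}^{k+1}}$ be the closure of
the set of cubes
\[
\big(T^{\omega_1\gamma_1+\dots+\omega_{k+1}\gamma_{k+1}}x\big)
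_{\omega\in\{0,1\}^{k+1}},\qquad x\in X,\quad \gamma_i\in\Gamma .
\]
The \emph{face action} $T_i$, for $1\leq i\leq k+1$, applies $T$ to the
coordinates with $\omega_i=1$ and fixes the rest. The actions
$T,T_1,\dots,T_{k+1}$ commute and preserve $Q$. The system has \emph{order
$k$} if $(x,y,\dots,y)\in Q$ forces $x=y$, where $x$ is the coordinate at
$\omega=0$.

\section{Correlation sequences are almost convergent}\label{sec:corr}

Consider a tuple $\XX=(X,\mu,T_1,\dots,T_d)$, where the $T_i$ are commuting
$\mu$-preserving actions of $\Gamma$ by homeomorphisms of a compact metrizable
space $X$. Trivial actions are allowed. A \emph{correlation sequence} is a
function of the form
\[
\gamma\longmapsto\int_X\prod_{i=1}^d f_i\circ T_i^\gamma\,d\mu,
\qquad f_i\in L^\infty(\mu).
\]
The product of two correlation sequences is again one, as is seen on the
product of the two spaces.

\begin{theorem}\label{thm:conv}
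Along every F{\o}lner sequence, the averages
\[
A_N(f_1,\dots,f_d)=\E_{\gamma\in\Phi_N}\prod_{i=1}^d f_i\circ T_i^\gamma
\]
converge in $L^2(\mu)$. In particular, correlation sequences are almost
convergent.
\end{theorem}

This is Tao's theorem \cite{tao} as extended in \cite{austin16,zk}, and it is
also among the results quoted in \cite{ajs}. For completeness we give Austin's
argument \cite{austin10} (see also \cite{delarue}), with an almost optimal
extension in place of an inverse limit.

\begin{proof}
We use induction on $d$. The case $d=1$ is the mean ergodic theorem. Let
$d\geq2$, $|f_i|\leq1$, and $\eps>0$. It suffices to show that
$\limsup_{N,N'}\|A_N-A_{N'}\|_2\leq4\eps$.

An \emph{extension} of $\XX$ is a tuple $\XX'$ with a continuous
measure-preserving map to $X$ that intertwines the actions. We identify
functions on $X$ with their lifts. Let $\ZZ(\XX)$ be the $\sigma$-algebra
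generated by the sets that are invariant under one of the actions
$T_1,T_1T_2^{-1},\dots,T_1T_d^{-1}$, and let $P_\XX$ be the conditional
expectation onto it. For an extension we have $\ZZ(\XX)\subseteq\ZZ(\XX')$.
Since $\|P_\XX f_1\|_2^2\leq1$ always holds, we may replace $\XX$ by an
extension and assume that no further extension raises this quantity by more
than $\eps^4$. Put $h=f_1-P_\XX f_1$. Then $|h|\leq2$, and by Pythagoras
\begin{equation}\label{eq:sated}
\|P_{\XX'}h\|_2\leq\eps^2\quad\text{for every extension }\XX' .
\end{equation}

The function $P_\XX f_1$ is an $L^2$-limit of sums of products
$h_1\cdots h_d$ of bounded functions, where $h_1\circ T_1^\gamma=h_1$ and
$h_i\circ T_1^\gamma=h_i\circ T_i^\gamma$ for $i\geq2$. For such a product,
\[
A_N(h_1\cdots h_d,f_2,\dots,f_d)
=h_1\,\E_{\gamma\in\Phi_N}\prod_{i=2}^d(h_if_i)\circ T_i^\gamma ,
\]
which converges by induction. As $A_N$ is an $L^2$-contraction in its first
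argument, $A_N(P_\XX f_1,f_2,\dots,f_d)$ converges. It remains to show that
$\limsup_N\|A_N(h,f_2,\dots,f_d)\|_2\leq2\eps$.

Define a measure $\rho$ on $X^d$ by
\[
\int\phi_1\otimes\dots\otimes\phi_d\,d\rho
=\lim_{N\to\infty}\int A_N(\phi_1,\dots,\phi_d)\,d\mu,\qquad\phi_i\in C(X).
\]
The limit exists by the induction hypothesis for the actions $T_iT_1^{-1}$,
$i\geq2$. All marginals of $\rho$ equal $\mu$, so the formula extends to
$\phi_i\in L^\infty(\mu)$. The measure $\rho$ is invariant under
$T_1'=T_1\times T_2\times\dots\times T_d$ and under
$T_i'=T_i\times\dots\times T_i$ for $i\geq2$. Thus
$\XX'=(X^d,\rho,T_1',\dots,T_d')$ extends $\XX$ through the first coordinate.

Let $H=h\otimes f_2\otimes\dots\otimes f_d$ and
$u_\gamma(x)=H(T_1^\gamma x,\dots,T_d^\gamma x)$. For each $K$, the F{\o}lner
property and convexity give
\begin{align*}
\limsup_N\|\E_{\gamma\in\Phi_N}u_\gamma\|_2^2
&\leq\lim_N\E_{\gamma\in\Phi_N}\|\E_{b\in\Phi_K}u_{\gamma+b}\|_2^2\\
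&=\|\E_{b\in\Phi_K}H\circ (T_1')^b\|_{L^2(\rho)}^2 .
\end{align*}
As $K\to\infty$ the last term tends to $\int HW\,d\rho$, where $W$ is the
projection of $H$ onto the $T_1'$-invariant functions. We have $|W|\leq2$. The
function $W$ is $\ZZ(\XX')$-measurable, and so is $f_i(x_i)$ for $i\geq2$,
because $T_1'(T_i')^{-1}$ fixes the coordinate $x_i$. Hence
$\int HW\,d\rho\leq2\|P_{\XX'}h\|_2\leq2\eps^2$ by \eqref{eq:sated}.
\end{proof}

\section{Unique ergodicity in systems of finite order}\label{sec:ue}

Let $(X,T)$ be minimal of order $k$. The following lemma is well known
\cite{hkm,ggy}; we derive it from the definition.

\begin{lemma}\label{lem:corner}
Two points of $Q$ that agree at every $\omega\neq0$ are equal.
\end{lemma}

\begin{proof}
We first check that $X$ is distal. If $x,y$ are proximal, then by minimality
there are $t_n$ with $T^{t_n}x\to y$ and $T^{t_n}y\to y$. Start from the cube
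$(x,\dots,x)$, and for $i=1,\dots,k+1$ in turn apply $T_i^{t_n}$ and let
$n\to\infty$. Step $i$ makes all coordinates with $\omega_i=1$ equal to $y$.
We arrive at $(x,y,\dots,y)\in Q$, so $x=y$.

It follows that the action of $\Gamma^{k+2}$ on $Q$ generated by $T$ and the
$T_i$ is distal. A constant cube $(z,\dots,z)$ has dense orbit, so this action
is minimal by (F3). Suppose $\mathbf x,\mathbf x'\in Q$ agree at every
$\omega\neq0$. Choose $g_n\in\Gamma^{k+2}$ with
$g_n\mathbf x\to(z,\dots,z)$. Along a subsequence,
$g_n\mathbf x'\to(z',z,\dots,z)\in Q$ for some $z'$, and then $z'=z$. Hence
$x_0$ and $x_0'$ are proximal, and therefore equal.
\end{proof}

Frantzikinakis \cite{fra} showed that nilsequences on the integers are
uniformly approximable by linear combinations of correlation sequences. The
next proof obtains the same approximation directly from cubes.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
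Fix $x\in X$ and $f\in C(X)$. The face actions preserve the nonempty compact
set $\{\mathbf y\in Q:y_0=x\}$. By amenability of $\Gamma^{k+1}$, this set
carries a measure $\rho$ invariant under all of them.

Let $\eps>0$. By Lemma~\ref{lem:corner} and the Stone--Weierstrass theorem,
there is a finite sum $F$ of products $\prod_{\omega\neq0}f_\omega(y_\omega)$,
with $f_\omega\in C(X)$, such that $|f(y_0)-F(\mathbf y)|\leq\eps$ on $Q$.
Thus
\[
\Big|f(T^\gamma x)-\int F\circ T^\gamma\,d\rho\Big|\leq\eps
\qquad\text{for all }\gamma\in\Gamma .
\]
Grouping the factors by the first $i$ with $\omega_i=1$, write each product as
$F_1\cdots F_{k+1}$, where $F_i$ depends only on coordinates with
$\omega_i=1$. Then $F_i\circ T^\gamma=F_i\circ T_i^\gamma$. So
$\gamma\mapsto\int F\circ T^\gamma d\rho$ is a finite sum of correlation
sequences.

By Theorem~\ref{thm:conv}, and since $\eps$ was arbitrary,
$c(\gamma)=f(T^\gamma x)$ is almost convergent. By \eqref{eq:uniform}, the
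functions $\E_{\gamma\in\Phi_N}f\circ T^\gamma$ converge to $\M(c)$ uniformly
on the orbit of $x$, hence uniformly on $X$. Every invariant measure therefore
gives $f$ the integral $\M(c)$. This proves uniqueness, and existence follows
from amenability.
\end{proof}

\section{Dynamical reformulation of the combinatorial result}
\label{sec:reform}

From now on $\Gamma$ is infinite. It acts on $\{0,1\}^\Gamma$ by
$(T^tx)(s)=x(s+t)$. Let $X$ be the orbit closure of a point
$a\in\{0,1\}^\Gamma$. A \emph{box} is a set
$U=U_1\times\dots\times U_k\subseteq X^k$ with every $U_j$ clopen. There are
countably many boxes. For $b\in\Gamma$ define the box
\[
U^b=(U_1\cap T^{-b}U_2)\times\dots\times(U_{k-1}\cap T^{-b}U_k)\times U_k .
\]
The next definition and the greedy construction after it are adapted from
\cite[\S\S2--3]{kmrr}.

\begin{definition}
A measure $\tau$ on $X^k$ is \emph{progressive at $a$} if, for each box $U$
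with $\tau(U)>0$, infinitely many $b\in\Gamma$ satisfy $T^ba\in U_1$ and
$\tau(U^b)>0$.
\end{definition}

\begin{theorem}\label{thm:dyn}
Assume condition \textup{(ii)} of Theorem~\ref{thm:A}. Let $\mu$ be an
invariant measure on $X$, and let $E\subseteq X$ be clopen with $\mu(E)>0$.
Then there are $t\in\Gamma$ and a measure $\tau$, progressive at $a$, with
$\tau\big((T^{-t}E)^k\big)>0$.
\end{theorem}

\begin{proof}[Proof that Theorem~\ref{thm:dyn} gives
\textup{(ii)}$\Rightarrow$\textup{(i)} in Theorem~\ref{thm:A}]
Take $a=1_A$ and $E=\{x\in X:x(0)=1\}$, so that $A=\{s:T^sa\in E\}$. Since
$d^*(A)>0$, some weak* limit $\mu$ of F{\o}lner averages of the measures
$\delta_{T^sa}$ has $\mu(E)>0$, and $\mu$ is invariant. Let $t$ and $\tau$ be
given by Theorem~\ref{thm:dyn}.

Put $U(0)=(T^{-t}E)^k$. Recursively choose distinct $b_1,b_2,\dots$ such that
$T^{b_n}a\in U(n-1)_1$ and the box $U(n)=U(n-1)^{b_n}$ has positive
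$\tau$-measure. Write $b_I=\sum_{i\in I}b_i$. We claim that
\[
T^{t+b_I}U(n)_j\subseteq E
\qquad\text{whenever } I\subseteq\{1,\dots,n\}\text{ and }|I|\leq k-j .
\]
This is clear for $n=0$. For the induction step, use
$U(n)_j\subseteq U(n-1)_j$ if $n\notin I$, and
$T^{b_n}U(n)_j\subseteq U(n-1)_{j+1}$ if $n\in I$.

Now let $1\leq|I|\leq k$ and $n=\max I$. Since $T^{b_n}a\in U(n-1)_1$, the
claim for $I\setminus\{n\}$ gives $T^{t+b_I}a\in E$. Thus $t+b_I\in A$, and we
may take $B=\{b_1,b_2,\dots\}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:proof}

For all positive integers $m,m'$ we have
\begin{equation}\label{eq:index}
[\Gamma:mm'\Gamma]=[\Gamma:m\Gamma]\,[m\Gamma:mm'\Gamma]
\leq[\Gamma:m\Gamma]\,[\Gamma:m'\Gamma].
\end{equation}
In the first three subsections we prove Theorem~\ref{thm:dyn} and keep its
hypotheses. Put $L=k!$, so that $L\Gamma$ has finite index by
\eqref{eq:index}.

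\subsection{A transfer principle}
Let $S^n=T^n\times T^{2n}\times\dots\times T^{kn}$, and let $Y$ be the compact
metrizable space of $S$-invariant measures on $X^k$. Its weak* topology is
generated by the maps $\sigma\mapsto\sigma(U)$ for boxes $U$. The diagonal
action $T$ commutes with $S$, so $(Y,T)$ is a system. The two actions are
linked by the identity
\begin{equation}\label{eq:diagonal}
T^{-Ln}U=\bigcap_{j=1}^kS^{-(L/j)n}\{y\in X^k:y_j\in U_j\}.
\end{equation}
The use of this identity to prove part (i) below is taken from
\cite[\S6]{kmrr}. Part (ii) says that proximal pairs in $Y$ are Banach
proximal in the sense of \cite{lt}.

\begin{lemma}\label{lem:Y}
Let $\sigma,\sigma'\in Y$ and let $U$ be a box.
\begin{itemize}
\item[(i)] If $\sigma(U)>0$, then $b\mapsto\sigma(U\cap T^{-b}U)$ is almost
convergent with positive mean.
\item[(ii)] If $\sigma$ and $\sigma'$ are proximal in $(Y,T)$, then for every
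$\eps>0$,
\[
d^*\big(\{t:|(T^t\sigma)(U)-(T^t\sigma')(U)|\geq\eps\}\big)=0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $r\in\Gamma$. By \eqref{eq:diagonal} for the box $T^{-r}U$, both
$n\mapsto\sigma(T^{-r-Ln}U)$ and $n\mapsto\sigma(U\cap T^{-r-Ln}U)$ are
correlation sequences. The same holds for $\sigma'$.

(i) By Theorem~\ref{thm:conv} and Lemma~\ref{lem:means}(iii), the sequence is
almost convergent, and its mean is at least
$[\Gamma:L\Gamma]^{-1}\M_n\sigma(U\cap T^{-Ln}U)$. By \eqref{eq:diagonal}, the
set $U\cap T^{-Ln}U$ contains $\bigcap_{i=0}^LS^{-in}U$. So the mean is
positive by (F1).

(ii) Let $c(t)=\big(\sigma(T^{-t}U)-\sigma'(T^{-t}U)\big)^2$. Expanding the
square shows that $n\mapsto c(r+Ln)$ is a linear combination of correlation
sequences. As in (i), $c$ is almost convergent. By proximality there are $t_i$
such that $T^{t_i}\sigma$ and $T^{t_i}\sigma'$ have a common limit. Then
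$c(t_i+\gamma)\to0$ for every $\gamma$, and Lemma~\ref{lem:means}(i) applies.
\end{proof}

\begin{proposition}\label{prop:transfer}
Every essentially recurrent point $(x,\sigma)$ of $(X\times Y,T)$ lies in the
orbit closure of $(a,\tau)$ for some $\tau\in Y$.
\end{proposition}

\begin{proof}
By (F2), there are $q,r\in\beta\Gamma$ such that $qa=x$ and $u=q+r$ is
idempotent. Put $\tau=r\sigma$ and $\sigma'=u\sigma$. Then
$q(a,\tau)=(x,\sigma')$. So it suffices to show that $(x,\sigma)$ lies in the
orbit closure of $(x,\sigma')$. Note that $\sigma$ and $\sigma'$ are proximal,
because $u\sigma'=u\sigma$.

Fix a neighborhood $O$ of $x$, a finite family $\mathcal U$ of boxes, and
$\eps>0$. By essential recurrence, the set of $t$ satisfying
\[
T^tx\in O\quad\text{and}\quad|(T^t\sigma)(U)-\sigma(U)|<\eps
\ \text{ for all }U\in\mathcal U
\]
has positive upper Banach density. By Lemma~\ref{lem:Y}(ii), some such $t$
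also satisfies $|(T^t\sigma)(U)-(T^t\sigma')(U)|<\eps$ for all
$U\in\mathcal U$. For this $t$ we have $T^tx\in O$ and
$|(T^t\sigma')(U)-\sigma(U)|<2\eps$ for all $U\in\mathcal U$. Hence the orbit
of $(x,\sigma')$ enters every neighborhood of $(x,\sigma)$.
\end{proof}

The closest precedent is the proximality argument by which Host and Kra
\cite{hk} match a transitive point with a point of a distal factor; Host
\cite{host} brought it to sumset problems. Lemma~\ref{lem:Y}(ii) takes the
place of distality, so no factor has to be constructed.

\subsection{Defining a measure}
The \emph{Furstenberg joining} is the measure $\lambda$ on
$X^{k+1}=X\times X^k$ with
\[
\int f_0\otimes\dots\otimes f_k\,d\lambda
=\M_n\int\prod_{j=0}^kf_j\circ T^{jn}\,d\mu,\qquad f_j\in C(X).
\]
It exists by Theorem~\ref{thm:conv}. It is invariant under $T$ and under
$\mathrm{id}\times S$, and its first marginal is $\mu$. By (F1),
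$\lambda(X\times E^k)>0$.

Fix a F{\o}lner sequence $(\Phi_N)$. For a box $U$ put
\[
D_U(x_0,\dots,x_k)=1_U(x_0,\dots,x_{k-1})-1_U(x_1,\dots,x_k).
\]
The next lemma corresponds to the transfer of functions between coordinates in
\cite[\S6]{kmrr} and \cite[\S6.3]{ajs}. We need it only for $\lambda$, where
it is a change of variables.

\begin{lemma}\label{lem:swap}
For every box $U$, $\E_{b\in\Phi_N}D_U\circ T^b\to0$ in $L^2(\lambda)$.
\end{lemma}

\begin{proof}
The limit exists by the mean ergodic theorem. We show that it is orthogonal to
every $F=f_0\otimes\dots\otimes f_k$ with $f_j\in C(X)$. Put
\[
c(b,n)=\int\prod_{j=0}^kf_j\circ T^{jn}\cdot
\prod_{j=1}^k1_{U_j}\circ T^{b+(j-1)n}\,d\mu
\]
and $c'(b,n)=c(b+n,n)$. These are correlation sequences on $\Gamma^2$, and for
fixed $b$ they are correlation sequences in $n$. By the definition of
$\lambda$,
\[
\int F\cdot D_U\circ T^b\,d\lambda=\M_nc(b,n)-\M_nc'(b,n).
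\]
By Lemma~\ref{lem:means}(ii), the mean of this expression over $b$ is
$\M(c)-\M(c')$. This is zero, because the automorphism $(b,n)\mapsto(b+n,n)$
of $\Gamma^2$ maps F{\o}lner sequences to F{\o}lner sequences.
\end{proof}

Define continuous functions on $X\times Y$ by
\[
\Delta_{U,N}(x,\sigma)
=\int_{X^k}\big|\E_{b\in\Phi_N}D_U(T^bx,T^by)\big|\,d\sigma(y).
\]

\begin{lemma}\label{lem:typical}
There is an essentially recurrent point $(x,\sigma)\in X\times Y$ such that
$\sigma(E^k)>0$ and $\liminf_N\Delta_{U,N}(x,\sigma)=0$ for every box $U$.
\end{lemma}

\begin{proof}
Disintegrate $\lambda=\int\delta_x\times\sigma_x\,d\mu(x)$. By uniqueness of
the disintegration and the two invariances of $\lambda$, for almost every $x$
we have $\sigma_x\in Y$ and $\sigma_{T^tx}=T^t\sigma_x$ for all $t$. So the
distribution of $(x,\sigma_x)$ is an invariant measure on $X\times Y$. By
Lemma~\ref{lem:recurrent}, $(x,\sigma_x)$ is essentially recurrent for almost
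every $x$.

By Lemma~\ref{lem:swap}, $\int\Delta_{U,N}(x,\sigma_x)\,d\mu(x)\to0$. Fatou's
lemma gives $\liminf_N\Delta_{U,N}(x,\sigma_x)=0$ for almost every $x$ and all
of the countably many boxes $U$. Finally,
$\int\sigma_x(E^k)\,d\mu=\lambda(X\times E^k)>0$, so $\sigma_x(E^k)>0$ on a
set of positive measure.
\end{proof}

Fix $(x,\sigma)$ as in Lemma~\ref{lem:typical}, and let $\tau\in Y$ be given
by Proposition~\ref{prop:transfer}. Since $\sigma$ lies in the orbit closure
of $\tau$ and $\sigma(E^k)>0$, there is $t\in\Gamma$ with
\[
\tau\big((T^{-t}E)^k\big)=(T^t\tau)(E^k)>0 .
\]

\subsection{Proving progressiveness}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
It remains to show that $\tau$ is progressive at $a$. Let $U$ be a box with
$\tau(U)>0$. The function $\Delta_{U,N}$ is continuous and $(x,\sigma)$ lies
in the orbit closure of $(a,\tau)$. So there are $t_N\in\Gamma$ with
\[
\delta_N:=\Delta_{U,N}(T^{t_N}a,T^{t_N}\tau)\leq\Delta_{U,N}(x,\sigma)+1/N .
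\]
Then $\liminf_N\delta_N=0$. In terms of the F{\o}lner sequence
$\Psi_N=\Phi_N+t_N$,
\[
\delta_N=\int\big|\E_{b\in\Psi_N}D_U(T^ba,T^by)\big|\,d\tau(y).
\]
By the definitions of $D_U$ and $U^b$,
\[
\int_U D_U(T^ba,T^by)\,d\tau(y)
=1_{U_1}(T^ba)\,\tau(U^b)-\tau(U\cap T^{-b}U).
\]
Averaging over $b\in\Psi_N$ gives
\[
\E_{b\in\Psi_N}1_{U_1}(T^ba)\,\tau(U^b)
\geq\E_{b\in\Psi_N}\tau(U\cap T^{-b}U)-\delta_N .
\]
The average on the right has a positive limit by Lemma~\ref{lem:Y}(i). So the
left side has positive upper limit. Since $\Gamma$ is infinite,
$|\Psi_N|\to\infty$. Hence $1_{U_1}(T^ba)\,\tau(U^b)>0$ for infinitely many
$b$.
\end{proof}

This proves (ii)$\Rightarrow$(i) in Theorem~\ref{thm:A}.

\subsection{Necessity of the index condition}
For the converse we follow Ackelsberg \cite{ack} in adapting an example of
Straus.

\begin{proof}[Proof of \textup{(i)}$\Rightarrow$\textup{(ii)} in
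Theorem~\ref{thm:A}]
Suppose (ii) fails. By \eqref{eq:index}, $\Gamma/p\Gamma$ is infinite for some
prime $p\leq k$. It is a vector space over $\mathbb F_p$, so for each $i\geq1$
there is a subgroup $H_i\supseteq p\Gamma$ of finite index greater than
$2^{i+1}$. Enumerate $\Gamma=\{t_1,t_2,\dots\}$. A coset of $H_i$ has density
$1/[\Gamma:H_i]$ along any F{\o}lner sequence $(\Phi_N)$. After passing to a
subsequence, we may therefore assume that
$|\Phi_N\cap(t_i+H_i)|\leq2^{-i-1}|\Phi_N|$ for all $i\leq N$. The set
\[
A=\bigcup_{N\geq1}\Big(\Phi_N\setminus\bigcup_{i\leq N}(t_i+H_i)\Big)
\]
has $d^*(A)\geq1/2$, and it meets each coset $t_i+H_i$ in a finite set.

Let $B$ be infinite and let $t=t_i$. Infinitely many elements of $B$ lie in
one coset of $H_i$. The sums of $p$ distinct such elements form an infinite
subset of $H_i$, so they cannot all lie in $A-t$. Thus (i) fails.
\end{proof}

\end{document}
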